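\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Equivalence to the trigonometric system]{Equivalence of root functions to the trigonometric system in $L_p$, $1\leqslant p\leqslant\infty$, for Dirac type systems with summable potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
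\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{span}

\begin{document}
\begin{abstract}
We consider the Dirac operator given on $[0,\pi]$ by the expression
$$
\ell_P(\mathbf y)=\begin{pmatrix}-i&0\\0&i\end{pmatrix}\mathbf y'+P\mathbf y
$$
with a complex summable potential and Birkhoff regular boundary conditions. Its root functions, taken in pairs, are known to form a Riesz basis with parentheses in $L_2$. We prove that they are equivalent to the trigonometric system in the whole Lebesgue scale. A single operator maps $L_p(\T)$ isomorphically onto $(L_p[0,\pi])^2$ for all $1\le p\le\infty$ and, for large $|n|$, takes the span of $e^{2in\theta}$ and $e^{i(2n+1)\theta}$ onto the $n$th two-dimensional root subspace. No parentheses are needed in the strongly regular case. With parentheses of bounded length, the result holds for regular $d\times d$ systems with real summable weights, which may be incommensurable and may cross, under one condition on the sets where two weights coincide. For $1<p<\infty$ it suffices to enclose arbitrarily close eigenvalues. For $p=1$ this refinement is false, and the condition on the weights cannot be dropped.
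\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}
Regular boundary value problems for first order systems were introduced by G.~D.~Birkhoff and R.~E.~Langer \cite{BL}. For scalar regular operators, A.~A.~Shkalikov \cite{Sh79} showed that the root functions form a Riesz basis with parentheses. P.~Djakov and B.~Mityagin \cite{DM} proved this for the Dirac operator with $P\in L_2$. Summable potentials were treated by A.~M.~Savchuk and A.~A.~Shkalikov \cite{SSh} and by A.~A.~Lunyov and M.~M.~Malamud \cite{LM16}. Our starting point is the theorem of A.~M.~Savchuk and I.~V.~Sadovnichaya \cite[Theorem~5.1]{SS}: if $P\in L_1$ and the conditions are regular but not strongly regular, then the two-dimensional root subspaces, together with one finite-dimensional subspace, form a Riesz basis of subspaces. The $L_2$ theory was later extended to $d\times d$ systems with separated weights by Shkalikov \cite{Sh21} and by Lunyov and Malamud \cite{LM21}, and to a class of distributional potentials by B.~Mityagin and P.~Siegl \cite{MS}. Outside Hilbert space, Savchuk \cite{Sa} established basis properties in Lebesgue and Besov spaces, and Savchuk and Sadovnichaya \cite{SS23} constructed the group generated by the Dirac operator in $L_p$, $1<p<\infty$.

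A Riesz basis is an isomorphic image of the trigonometric system. Its direct counterpart in $L_p$ is therefore equivalence to that system. This is stronger than the basis property: A.~M.~Sedletskii \cite{Se} found bases of exponentials in $L_p$, $1<p<2$, which are not equivalent to the trigonometric one. Equivalence also makes sense for $p=1$ and $p=\infty$, where the trigonometric system is not a basis. For scalar functional-differential operators it was studied by A.~M.~Gomilko and G.~V.~Radzievskii \cite{GR}. We establish it for all regular Dirac operators with $P\in L_1$ and all $1\le p\le\infty$, by an isomorphism independent of $p$. We use the method of similar operators, which goes back to K.~Friedrichs and was applied to Dirac operators in $L_2$ by A.~G.~Baskakov and his coauthors \cite{BDS,BKU}. Here the method is carried out in algebras of measures. It is combined with localization on the Bohr compactification of $\Z$, which allows us to treat systems whose unperturbed spectrum is not periodic.

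Section~1 contains the definitions, including condition (R) on the weights. This condition holds for the Dirac operator, for all constant real weights, and for the systems of \cite{LM21}. In Section~2 the operator is reduced to a band matrix in the trigonometric basis, and in Section~3 this matrix is made block diagonal. The main results are in Section~4. Theorem~\ref{t:comp} compares the perturbed and unperturbed operators. Theorem~\ref{t:main} gives equivalence to the trigonometric system for $d\times d$ systems. Theorem~\ref{t:dirac} gives it for the Dirac operator with the parentheses of \cite{SS}; its case $p=2$ is the theorem quoted above. Section~5 shows that Theorem~\ref{t:main} is sharp at $p=1$ in two respects: parentheses may be necessary even when the spectrum is separated, and the theorem is false without (R). We do not settle what happens without (R) for $1<p<\infty$.

\section{Notation and preliminary results.}
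We consider on $[0,\pi]$ the expression
\begin{equation}\label{sys}
(\ell\mathbf y)_j=\frac1{\beta_j}\Big(-iy_j'+\sum_{k=1}^dq_{jk}y_k\Big),\qquad j=1,\dots,d.
\end{equation}
The functions $q_{jk}\in L_1$ are complex. Each weight $\beta_j\in L_1$ is either positive a.e.\ or negative a.e. Put $\LL_p=\bigoplus_jL_p([0,\pi],|\beta_j|dx)$ and $l_j=\int_0^\pi|\beta_j|$. Multiplying $\ell$ by a positive constant, we assume that $\sum l_j=2\pi$. Let $t_j$ be the primitive of $\beta_j$ which maps $[0,\pi]$ onto $[0,l_j]$. Both $t_j$ and its inverse are monotone and absolutely continuous. Define $u_j$ by $u_j(t_j(x))=y_j(x)$. Boundary conditions $U$ are \emph{regular} if they can be written as
\begin{equation}\label{bc}
(u_1(0),\dots,u_d(0))^t=\mathcal S\,(u_1(l_1),\dots,u_d(l_d))^t,\qquad\det\mathcal S\ne0.
\end{equation}
This is the usual Birkhoff regularity (see \cite{LM21}), and it is assumed throughout. The Dirac operator $\cL_{P,U}$ corresponds to $\beta_1=1$, $\beta_2=-1$ and $(q_{jk})=\operatorname{diag}(1,-1)P$. For it, \eqref{bc} is the condition $J_{14}J_{23}\ne0$ of \cite{SS}.

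Let $AC_U$ and $C_U$ be the spaces of absolutely continuous and of continuous functions satisfying \eqref{bc}. By $\cL$ we denote the operator $\ell$ in $\LL_1$ with domain $AC_U$, and also its part in $\LL_p$. Its eigenvalues and root functions do not depend on $p$. The \emph{unperturbed} operator $\cL^0$ is obtained by setting each $q_{jk}$ equal to zero on $\{\beta_j\ne\beta_k\}$.

\begin{definition}
The system satisfies \emph{condition} (R) if, for all $j,k$, the function $t_k-t_j$ takes at most countably many values on $\{\beta_j=\beta_k,\ q_{jk}\ne0\}$ after a null set is removed.
\end{definition}
If each set $\{\beta_j=\beta_k\}$ differs from an open (possibly empty) set by a null set, then (R) holds for every potential.

Let $\T=\mathbb R/2\pi\Z$, $e_k(\theta)=e^{ik\theta}$, and let $D=-i\,d/d\theta$ on $AC(\T)$.

\begin{definition}\label{d:eq}
Let the spectrum of $\cL$ be partitioned into finite sets $\Sigma_n$, $n\in\Z$, and let $\cH_n$ be the sum of the root subspaces for $\lambda\in\Sigma_n$. The system $\{\cH_n\}$ is \emph{equivalent to the trigonometric system in $L_p$} if there are a partition of $\Z$ into consecutive intervals $\cI_n$ of bounded length and an isomorphism $W:L_p(\T)\to\LL_p$ such that
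$$
W\Span\{e_k:k\in\cI_n\}=\cH_n,\qquad\sup\{|\lambda-k|:\lambda\in\Sigma_n,\ k\in\cI_n,\ n\in\Z\}<\infty.
$$
\end{definition}

We call an operator a \emph{universal isomorphism} if it is an isomorphism of the relevant $L_1$ spaces and of the $L_\infty$ spaces, and a bijection of the spaces of absolutely continuous functions ($AC(\T)$ or $AC_U$). By interpolation it is then an isomorphism for every $p$. By density it is also an isomorphism of the spaces of continuous functions.

Let $\cA$ be the Banach algebra of sequences $a(n)=\int_\T e^{inx}d\mu(x)$, with the total variation of $\mu$ as the norm. Pure point measures give a subalgebra $\cA_\pp$, and absolutely continuous measures give an ideal $\cA_\ac$. The elements of $\cA_\pp$ extend continuously to the Bohr compactification $b\Z$, a compact Hausdorff group in which $\Z$ is dense. If $\Omega\subset b\Z$ is open and nonempty, then finitely many integer translates of $\Omega$ cover $b\Z$. Hence $\Omega$ meets every sufficiently long interval of $\Z$. We use the following result \cite[Theorem~2.6.3]{Ru}.

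\begin{THEOREM}\label{A}
Let $a\in\cA_\pp$, $\varepsilon>0$, and let $O$ be a neighbourhood of $\omega\in b\Z$. There is $\rho\in\cA_\pp$, equal to $1$ near $\omega$ and to $0$ outside $O$, with $\|\rho\|<2$ and $\|\rho\,(a-a(\omega))\|<\varepsilon$.
\end{THEOREM}

It has three standard consequences. First, as $O$ shrinks to $\omega$,
\begin{equation}\label{ditkin}
\|b\,(a-a(\omega))\|=o(1)\|b\|\quad\text{uniformly in $b\in\cA_\pp$ vanishing outside $O$.}
\end{equation}
Second, a holomorphic function of $a_1,\dots,a_r\in\cA_\pp$ coincides near $\omega$ with an element of $\cA_\pp$: substitute $\rho\,(a_i-a_i(\omega))$ into its Taylor series. Third, every open cover of $b\Z$ admits a finite partition of unity $\rho_1,\ \rho_2(1-\rho_1),\dots$ in $\cA_\pp$.

Operators on $\T$ are identified with their matrices in the basis $\{e_k\}$. The matrix units are $E_{kl}$, and $X^{[m]}$ is the shift of $X$ along the diagonal, so that $E_{kl}^{[m]}=E_{k+m,l+m}$. A matrix is \emph{finite} if it has finitely many nonzero entries. A pair $(k,l)$ \emph{crosses} $c\in\Z$ if exactly one of $k,l$ is less than $c$. A matrix has a \emph{cut} at $c$ if all its entries crossing $c$ vanish.

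The $j$th diagonal of $A$ is the sequence $a_j(l)=A_{l+j,l}$. Let $\fM$ be the Banach algebra of matrices with $a_j\in\cA$ and $\|A\|=\sum_j\|a_j\|<\infty$. The subalgebra $\fM_\pp$ and the ideal $\fM_\ac$ are defined in the same way. Since $A=\sum e^{ij\theta}a_j(D)$, the norm of $A$ in every $L_p(\T)$ is at most $\|A\|$. Finite matrices are dense in $\fM_\ac$, so its elements are compact in every $L_p$. The resolvent $(D-z)^{-1}\in\fM_\ac$ is continuous in $z\notin\Z$ and has norm at most $|\Im z|^{-1}$. Hence $D+A$ has compact resolvent for $A\in\fM$.

The norm $\|X\|_D=\|X\|+\|[D,X]\|$ is submultiplicative. If it is finite, then $X$ preserves $AC(\T)$ and $DX=XD+[D,X]$ there. Thus $G$ is a universal isomorphism whenever $\|G^{\pm1}\|_D<\infty$.

\section{Reduction to a band matrix.}
Let $\fU$ be the Banach space of complex measures $Z(dx,da)$ on $\T^2$ for which the images of $|Z|$ under $x$ and under $x+a$ are absolutely continuous. Such a measure defines an operator $Z:L_\infty(\T)\to L_1(\T)$ by
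$$
\int_\T\varphi\,Zf\,d\theta=\int\varphi(x)f(x+a)\,Z(dx,da).
$$
The closed subspaces $\fU_\pp$ and $\fU_\ac$ consist of those $Z$ for which the image of $|Z|$ under $a$ is pure point or absolutely continuous, respectively.

\begin{lemma}\label{l:circle}
There is a universal isomorphism $J:L_p(\T)\to\LL_p$ with $J^{-1}\cL J=D+Z$, $Z\in\fU$. Under {\rm(R)} we have $J^{-1}\cL^0J=D+Z^0$, where $Z^0\in\fU_\pp$ and $Z-Z^0\in\fU_\ac$.
\end{lemma}
\begin{proof}
Put $c_j=l_1+\dots+l_{j-1}$ and $v_j(t)=f(c_j+t)$, $0\le t\le l_j$. Continuity of $f$ at the points $c_j$ is condition \eqref{bc} for $v$ with a cyclic permutation matrix $\mathcal S_*$. Choose a smooth path $g(t)$ of invertible matrices with $g(0)=\mathcal S\mathcal S_*^{-1}$ and $g(t)=I$ for $t\ge\frac12\min l_j$. The formula $u=gv$ defines a universal isomorphism $J:f\mapsto\mathbf y$.

In the variables $t_j$ the leading part of \eqref{sys} is $-iu_j'$. Hence, for $Z=J^{-1}\cL J-D$, the form $\int\varphi Zf$ is a finite sum of terms
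$$
\int\gamma(t)\varphi(c_m+t)f(c_n+t)\,dt,\qquad\int\gamma(x)q_{jk}(x)\varphi(c_m+t_j(x))f(c_n+t_k(x))\,dx
$$
with bounded functions $\gamma$. The terms of the first kind come from $-ig^{-1}g'$ and belong to $\fU_\pp$. Those of the second kind belong to $\fU$, with $a=c_n-c_m+t_k(x)-t_j(x)$. By (R), the part over $\{\beta_j=\beta_k\}$ belongs to $\fU_\pp$. The derivative of an absolutely continuous function vanishes a.e.\ on the preimage of a null set \cite{SV}. So the part over $\{\beta_j\ne\beta_k\}$ belongs to $\fU_\ac$.
\end{proof}

\begin{proposition}\label{p:band}
For each $Z\in\fU$ there are a universal isomorphism $T$ and a band matrix $A\in\fM$ such that $T^{-1}(D+Z)T=D+A$. If $Z^0\in\fU_\pp$ and $Z-Z^0\in\fU_\ac$, then the pairs $(T,A)$ and $(T^0,A^0)$ for $Z$ and $Z^0$ can be chosen so that $A^0\in\fM_\pp$, $A-A^0\in\fM_\ac$, and $T-T^0$ is compact in every $L_p$.
\end{proposition}
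\begin{proof}
For $Y\in\fU$ and a bounded Borel function $u$ on $\T$ with $|u|$ even, put
\begin{gather*}
Y_uf(\theta)=\int u(\theta-x)f(\theta+a)\,Y(dx,da),\\
\nu_u(Y)=\sup_\theta\max\Big\{\int|u(\theta-x)|\,d|Y|,\ \int|u(\theta-x-a)|\,d|Y|\Big\}.
\end{gather*}
The norms of $Y_u$ in $L_\infty$ and $L_1$ are at most $\nu_u(Y)\le\sup|u|\,\|Y\|$. The operator $Y_u$ corresponds to the image of $u(t)dt\,Y(dx,da)$ under $(x+t,a)$. This measure lies in $\fU$, and
$$
\|Y_u\|_\fU\le\|u\|_1\|Y\|,\qquad\nu_v(Y_u)\le\|u\|_1\nu_v(Y).
$$
The product $ZY_u$ corresponds to the image of $u(x+a-x')Z(dx,da)Y(dx',da')$ under $(x,a+a')$. Therefore $ZY_u\in\fU$ and
$$
\|ZY_u\|_\fU\le\min\{\nu_u(Z)\|Y\|,\ \|Z\|\nu_u(Y)\}.
$$
The $a$-image of $|ZY_u|$ is dominated by a multiple of the convolution of those of $|Z|$ and $|Y|$. So the product lies in $\fU_\pp$ if both factors do, and in $\fU_\ac$ if one of them does. If $u$ is a trigonometric polynomial, then $Y_u$ is a band matrix in $\fM$. It lies in $\fM_\pp$ or $\fM_\ac$ when $Y$ lies in $\fU_\pp$ or $\fU_\ac$.

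Let $h(t)=c_r(\sin(rt/2)/\sin(t/2))^4$ be the Jackson kernel, with $\int_\T h=1$. Let $s$ be the odd function equal to $\int_t^\pi h$ on $(0,\pi]$. Then $s'=\delta_0-h$ and $\|s\|_1=O(1/r)$. As $r\to\infty$, the functions $s$ and $h/r$ stay bounded and tend to zero uniformly outside each neighbourhood of $0$. Hence the seminorm $\nu=\nu_s+\|s\|_1\nu_h$ satisfies $\nu(Y)\le C_0\|Y\|$ with an absolute constant, and $\nu(Z)\to0$. By the estimates above,
$$
\|ZY_s\|_\fU\le\nu_s(Z)\|Y\|,\qquad\|Y_sY'_h\|_\fU,\ \|Y'_sY_h\|_\fU\le\|s\|_1\nu_h(Y)\|Y'\|.
$$
Consider in $\fU$ the equation
\begin{equation}\label{fried}
Y=Z-iZY_s+iY_sY_h.
\end{equation}
Put $\delta=1/(8C_0)$ and fix $r$ so that $\nu(Z)\le1/12$ and $\nu(Z)\|Z\|\le\delta/2$. On the ball $\|Y-Z\|\le\delta$ the right-hand side has Lipschitz constant at most $3\nu(Z)+2C_0\delta\le1/2$, and it moves the centre by at most $\delta/2$. So \eqref{fried} has a solution in this ball, and $\nu(Y)<1/4$.

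Let $f\in AC(\T)$ and let $\varphi$ be smooth. For $F(t)=\int\varphi(x+t)f(x+a+t)\,dY$ we have $\int sF'=\int hF-F(0)$. This means that
\begin{equation}\label{deriv}
(Y_sf)'=Y_sf'+Yf-Y_hf\in L_1.
\end{equation}
Thus $Y_s$ has norm less than $1/2$ in $L_1$, in $L_\infty$, and in $AC(\T)$ normed by $\|f'\|_1+\kappa\|f\|_\infty$ with large $\kappa$. Hence $T=I-iY_s$ is a universal isomorphism. By \eqref{deriv} and \eqref{fried},
$$
(D+Z)T=TD+Y_h-Y+Z-iZY_s=T(D+Y_h),
$$
and we take $A=Y_h$.

Under the additional assumption, the iterations stay in the closed space $\fU_\pp\oplus\fU_\ac$. Write $Y=Y^0+Y^1$ accordingly. Then $Y^0$ solves \eqref{fried} for $Z^0$, and $\nu(Y^0)\le\nu(Y)$. Put $T^0=I-iY^0_s$ and $A^0=Y^0_h$. If $u$ runs through the Fej\'er means of $s$, then $\nu_{s-u}(Y^1)\to0$. So $T-T^0=-iY^1_s$ is a norm limit, in every $L_p$, of operators from $\fM_\ac$.
\end{proof}

\section{Block diagonalization.}
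We begin with a version of the Lyusternik--Graves iteration \cite{Gr}. It will be applied through the identity $(I+X)^{-1}H(I+X)=H+(I+X)^{-1}[H,X]$.

\begin{lemma}\label{l:graves}
Let $\fX$ be $\fM_\pp$ or $\fM_\ac$, and let $\fD\subset\fX$ be a closed subspace. Let $H=D+A$, where $A\in\fM_\pp+\fX$ and $\|A\|\le M$, and let $C\ge2$. Suppose that for each $Y\in\fX$ supported on a single diagonal $j$, $|j|\le4M$, there is $X\in\fX$ with
\begin{equation}\label{hom}
\|X\|_D\le C\|Y\|,\qquad\dist([H,X]-Y,\fD)\le\tfrac12\|Y\|.
\end{equation}
Then \eqref{hom} is solvable for all $Y\in\fX$. Moreover, there is $\delta_0=\delta_0(M,C)>0$ with the following property. If $K\in\fX$ and $\delta=\dist(K,\fD)\le\delta_0$, then
$$
K+(I+X)^{-1}[H,X]\in\fD\quad\text{for some }X\in\fX,\quad\|X\|_D\le5C\delta\le\tfrac12.
$$
\end{lemma}
\begin{proof}
On a diagonal with $|j|>4M$ take $X=Y/j$. Then $[H,X]-Y=[A,X]$ has norm at most $\frac12\|Y\|$. Summation over the diagonals proves the first assertion.

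Put $\Phi(X)=K+(I+X)^{-1}[H,X]$. Choose $r=r(M,C)\le1/2$ so that the map $\Phi(X)-[H,X]$ has Lipschitz constant at most $1/(8C)$ on the ball $\|X\|_D\le r$. Let $\delta_0=r/(5C)$ and $X_0=0$. Given $X_n$, put $d_n=\dist(\Phi(X_n),\fD)$ and choose $Y_n\in\Phi(X_n)+\fD$ with $\|Y_n\|\le\frac98d_n$. Obtain $X_{n+1}$ by subtracting from $X_n$ a solution of \eqref{hom} for $Y_n$. Then $d_{n+1}\le(\frac12+\frac18)\|Y_n\|\le\frac34d_n$. The steps have total length at most $5C\delta$, so the iterates stay in the ball and converge to the required $X$.
\end{proof}

Next we make a single cut. Let $\fC$ be the algebra of matrices with $|X|=\sum|X_{kl}|<\infty$, and let $\fC_D$ be the algebra with norm $|X|+|[D,X]|$. For $A\in\fM$, both $|AX|$ and $|XA|$ are at most $\|A\||X|$.

\begin{lemma}\label{l:cut}
Let $A\in\fM_\pp$ be a band matrix. There are $X_1,X_2\in\fC_D$ and $c\in\Z$ such that, for $G=e^{X_1}e^{X_2}$, the matrix $\widetilde H=G^{-1}(D+A)G$ has a cut at $c$. For every pair $(k,l)$ crossing $c$ there is $X^{kl}\in\fC_D$ with $[\widetilde H,X^{kl}]=E_{kl}$.
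\end{lemma}
\begin{proof}
We first note a fact about the algebras $\fM_\ac$ and $\fC_D$. If $X$ belongs to one of them and $I+X$ is invertible in $L_2$, then $I+X=e^{X_1}e^{X_2}$ with $X_1,X_2$ in the same algebra. Indeed, finite matrices are dense, so $I+X=(I+X')(I+X'')$ with $X'$ small and $X''$ of finite rank. The first factor has a logarithm given by the power series. The second has one given by a polynomial in $X''$ without constant term.

Choose a line $z=\xi+it$, $t\in\mathbb R$, which misses $\Z$ and the spectrum of $H=D+A$. Put $\fR=(H-z)^{-1}$ and $\fR_0=(D-z)^{-1}$. By the fact just noted, $I+A\fR_0$ is invertible in $\fM$ on this line. Together with the Neumann series for large $|t|$, this gives $\|\fR\|\le C/(1+|t|)$. Define
$$
\Pi=\frac12I+\lim_{\tau\to\infty}\frac1{2\pi}\int_{-\tau}^\tau\fR\,dt,\qquad\fR=\fR_0-\fR_0A\fR_0+\fR_0A\fR A\fR_0.
$$
Let $\Pi_c$ be the orthogonal projection onto the closed span of $e_k$, $k\ge c$. The term $\fR_0$, together with $\frac12I$, gives $\Pi_{\lceil\xi\rceil}$ as a strong limit in $L_2$. The second term gives a finite matrix, because $A$ is a band matrix and $\int(k-z)^{-1}(l-z)^{-1}dt=0$ when $k$ and $l$ lie on the same side of $\xi$. For the third term, the Cauchy--Schwarz inequality on each diagonal gives
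$$
|\fR_0A\fR A\fR_0|\le\|A\fR A\|\sum_k|k-z|^{-2}\le C(1+|t|)^{-2}.
$$
Hence $\Pi$ exists and $\Pi-\Pi_c\in\fC$ for every $c$.

On the root subspace of $H$ at $\lambda$, the operator $\Pi$ equals $I$ if $\Re\lambda>\xi$ and $0$ otherwise. The root vectors are complete by Keldysh's theorem \cite[Ch.~V]{GK}, since $H$ is a bounded perturbation of a self-adjoint operator with Hilbert--Schmidt resolvent. So $\Pi$ is a projection commuting with $H$. Then $[D,\Pi-\Pi_c]=-[A,\Pi_c]-[A,\Pi-\Pi_c]\in\fC$, that is, $\Pi-\Pi_c\in\fC_D$.

The operator
$$
G_0=\Pi\Pi_c+(I-\Pi)(I-\Pi_c)=I+(\Pi-\Pi_c)(2\Pi_c-I)
$$
is the direct sum of Fredholm maps $\Ran\Pi_c\to\Ran\Pi$ and $\Ker\Pi_c\to\Ker\Pi$ with opposite indices. Increasing $c$ by one decreases the first index by one. Fix $c$ so that both indices vanish. Then
$$
G=G_0+\Pi F\Pi_c+(I-\Pi)F(I-\Pi_c)
$$
is invertible in $L_2$ for some $F$ of finite rank. By approximation, $F$ can be taken to be a finite matrix. Then $G-I\in\fC_D$, so $G=e^{X_1}e^{X_2}$. Since $\Pi G=G\Pi_c$, the matrix $\widetilde H$ has a cut at $c$.

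Finally, put $\widetilde\fR=G^{-1}\fR G$. The integral $X=\frac1{2\pi}\int\widetilde\fR E_{kl}\widetilde\fR\,dt$ converges in $\fC$. From $[\widetilde H,\widetilde\fR E_{kl}\widetilde\fR]=[E_{kl},\widetilde\fR]$ we get $[\widetilde H,X]=[E_{kl},\Pi_c]=\pm E_{kl}$. As $\widetilde H-D\in\fM$, this also shows that $X\in\fC_D$.
\end{proof}

\begin{definition}
A block diagonal matrix $H$ is \emph{$\gamma$-separated} if its blocks have bounded size, the entries of $H-D$ are bounded, and the spectra of different blocks are at distance at least $\gamma>0$.
\end{definition}

The entries of $A\in\fM_\pp$ almost repeat themselves after a shift by any integer close to zero in $b\Z$. This allows us to repeat the cut at bounded intervals.

\begin{proposition}\label{p:cuts}
Let $A\in\fM_\pp$ be a band matrix. There are a nonempty open set $\Omega\subset b\Z$ and a matrix $\mathcal G$, with $\mathcal G^{\pm1}\in\fM_\pp$ and $\|\mathcal G^{\pm1}\|_D<\infty$, such that $H=\mathcal G^{-1}(D+A)\mathcal G$ has cuts at all points of $\Omega\cap\Z$. With the blocks defined by these cuts, $H$ is $\gamma$-separated for some $\gamma>0$.
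\end{proposition}
\begin{proof}
For $b\in\cA_\pp$ and $X\in\fC$ put $\Theta_bX=\sum_mb(m)X^{[m]}\in\fM_\pp$. Then $\|\Theta_bX\|\le\|b\||X|$ and $[D,\Theta_bX]=\Theta_b[D,X]$. Let a neighbourhood $O$ of zero in $b\Z$ shrink. For fixed $X,X'\in\fC$ we have, uniformly in $b,b'$ vanishing outside $O$,
\begin{equation}\label{rules}
\begin{gathered}
\Theta_bX\cdot\Theta_{b'}X'=\Theta_{bb'}(XX')+o(1)\|b\|\|b'\|,\\
A\,\Theta_bX=\Theta_b(AX)+o(1)\|b\|,\qquad(\Theta_bX)A=\Theta_b(XA)+o(1)\|b\|.
\end{gathered}
\end{equation}
By density it suffices to check this for matrix units. The first formula is then exact for small $O$, because distinct integers in $O$ are far apart. For $X=E_{kl}$ the error in the second is at most $\sum_j\|b\,(a_j(\cdot+k)-a_j(k))\|$, and \eqref{ditkin} applies. The third is checked in the same way.

By Theorem~\ref{A}, choose $\rho,\rho_1\in\cA_\pp$ of norm less than $2$, vanishing outside $O$, such that $\rho\rho_1=\rho_1$ and $\rho_1=1$ on an open neighbourhood $O_1$ of zero. In the notation of Lemma~\ref{l:cut}, put $\Omega=O_1+c$ and
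$$
G_\rho=e^{\Theta_\rho X_1}e^{\Theta_\rho X_2},\qquad H'=G_\rho^{-1}(D+A)G_\rho=D+A',\qquad\widetilde H=D+\widetilde A.
$$
The matrix $A'=G_\rho^{-1}(AG_\rho+[D,G_\rho])$ is a series of products of $A$, $\Theta_\rho X_i$ and $\Theta_\rho[D,X_i]$, which converges absolutely and uniformly in $O$. Hence $\|A'\|\le M$ with $M$ independent of $O$. Truncating the series and approximating $X_i$ by finite matrices, we see that $\sum_{|j|>r}\|a_j'\|\to0$ as $r\to\infty$, uniformly in $O$. Deleting the symbols $\Theta_\rho$ gives the series for $\widetilde A$. Applying \eqref{rules} to one factor at a time, we obtain, for fixed $X\in\fC$ and uniformly in $b$ with $\rho b=b$,
\begin{equation}\label{rules2}
A'\Theta_bX=\Theta_b(\widetilde AX)+o(1)\|b\|,\qquad(\Theta_bX)A'=\Theta_b(X\widetilde A)+o(1)\|b\|.
\end{equation}

Let $\fD\subset\fM_\pp$ consist of the matrices with cuts at all points of $\Omega\cap\Z$. Fix $j$, and let $Y$ have $j$th diagonal $a\in\cA_\pp$ and no other entries. Put $b_l=\rho_1a(\cdot+l)$. If distinct integers in $O$ are more than $|j|$ apart, then
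\begin{equation}\label{cross}
Y-\sum_l\Theta_{b_l}E_{l+j,l}\in\fD,
\end{equation}
where the sum is over the $|j|$ values of $l$ for which $(l+j,l)$ crosses $c$. Take $X=\sum_l\Theta_{b_l}X^{l+j,l}$. By \eqref{rules2}, $\dist([H',X]-Y,\fD)=o(1)\|Y\|$. Thus, for small $O$, the matrix $H'$ satisfies the hypothesis of Lemma~\ref{l:graves} with $M$ and $C$ independent of $O$.

Now take $b=\rho_1$ and $X=E_{ll}$ in the first formula \eqref{rules2}, and compare the $j$th diagonals. If $(l+j,l)$ crosses $c$, then $\widetilde A_{l+j,l}=0$, so $\|\rho_1a_j'(\cdot+l)\|=o(1)$. By \eqref{cross} and the uniform bound on the distant diagonals, $\dist(A',\fD)=o(1)$. Lemma~\ref{l:graves} with $K=A'$ gives $X$ with $\|X\|_D=o(1)$ and
$$
H=(I+X)^{-1}H'(I+X)\in D+\fD.
$$
Put $\mathcal G=G_\rho(I+X)$.

It remains to separate the spectra. Since $\|H-H'\|=o(1)$, we can fix $O$ so that \eqref{hom} is solvable for $H$ and all $Y\in\fM_\pp$ with $3/4$ in place of $1/2$. By iteration, each $Y$ then admits $X$ with $[H,X]-Y\in\fD$ and $\|X\|_D\le5C\|Y\|$. As $\Omega$ is open and nonempty, the sizes of the blocks $H_n$ are bounded by some integer $m$. Let $k,l$ belong to different blocks $n,n'$. The matrix $Y=\sum_{i\in\Z}E_{kl}^{[im]}$ has norm $1$ in $\fM_\pp$, and its $(n,n')$ block is $E_{kl}$. Hence the map $X\mapsto H_nX-XH_{n'}$ on rectangular matrices is onto, and its inverse is bounded uniformly in $n\ne n'$. Its eigenvalues are the differences of the eigenvalues of $H_n$ and $H_{n'}$. These differences are therefore bounded away from zero.
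\end{proof}

For this $H$ and $m\in\Z$ put $H(m)=H^{[-m]}-mI$. The entries of $H(m)$, as functions of $m$, belong to $\cA_\pp$. So they define a matrix $H(\omega)$ for all $\omega\in b\Z$. By continuity, $H(\omega)$ has a cut at $k$ whenever $\omega+k\in\Omega$.

\begin{proposition}\label{p:ac}
Let $H$ be as in Proposition~\ref{p:cuts}, with Riesz projections $\cP_\lambda$. For all $K\in\fM_\ac$ and $\varepsilon>0$ there are $X,N\in\fM_\ac$ with $\|X\|_D\le1/2$ such that
$$
(I+X)^{-1}(H+K)(I+X)=H+N
$$
and $\cP_\lambda N\cP_\mu=0$ for all but finitely many pairs of eigenvalues with $|\lambda-\mu|\ge\varepsilon$.
\end{proposition}
\begin{proof}
Fix $j\in\Z$ and $\omega_0\in b\Z$. There is an interval $\cI=[k,k')$ containing $0$ and $j$ such that $\omega+k$ and $\omega+k'$ lie in $\Omega$ for all $\omega$ near $\omega_0$. For these $\omega$ the map $\ad H(\omega)=[H(\omega),\,\cdot\,]$ acts on the matrices supported in $\cI\times\cI$. Let $\phi(z)=0$ in a small disc $|z|<\varepsilon'\le\varepsilon$, and let $\phi(z)=1/z$ near the nonzero eigenvalues of $\ad H(\omega_0)$. For $\omega$ near $\omega_0$ put
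$$
X_j(\omega)=\phi(\ad H(\omega))E_{j0},\qquad N_j(\omega)=E_{j0}-[H(\omega),X_j(\omega)].
$$
The entries of $X_j$ are holomorphic functions of finitely many entries of $H(\omega)$, so they belong locally to $\cA_\pp$. The matrix $N_j(\omega)$ is a sum of root vectors of $\ad H(\omega)$ with eigenvalues in $|z|<\varepsilon$. Any nonzero matrix $\cP_\lambda Y\cP_\mu$ is a root vector of $\ad H$ with eigenvalue $\lambda-\mu$. Therefore, for integers $m$ near $\omega_0$,
\begin{equation}\label{narrow}
\cP_\lambda N_j(m)^{[m]}\cP_\mu=0\qquad\text{if }|\lambda-\mu|\ge\varepsilon.
\end{equation}
Glue the local matrices $X_j$ by a finite partition of unity. We get $X_j(\omega)$ supported in a fixed finite square, with entries in $\cA_\pp$, such that \eqref{narrow} holds for all $m\in\Z$.

Let $\fD_r$ consist of all $N\in\fM_\ac$ with $\cP_\lambda N\cP_\mu=0$ whenever $|\lambda-\mu|\ge\varepsilon$ and $|\lambda|+|\mu|>r$. The matrices supported in a given finite square belong to $\fD_r$ for large $r$. In particular, $\dist(K,\fD_r)\to0$.

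We check \eqref{hom} for $H+K$, with $M=\|H-D\|+\|K\|$. Let $1-\eta$ be the sequence of Fourier coefficients of a de la Vall\'ee Poussin kernel. Then $\|\eta\|\le4$, $\eta=0$ on an interval $[-n,n]$ as long as we wish, and $\eta=1$ outside a finite set. For $Y=\sum_ma(m)E_{j0}^{[m]}$ with $a\in\cA_\ac$ and $|j|\le4M$, put
$$
X=\sum_m\eta(m)a(m)X_j(m)^{[m]}\in\fM_\ac.
$$
Then $\|X\|_D\le C\|Y\|$ with $C\ge2$ independent of $\eta$, and
$$
[H,X]-Y=\sum_m(\eta(m)-1)a(m)E_{j0}^{[m]}-\sum_m\eta(m)a(m)N_j(m)^{[m]}.
$$
Write $K=K'+K''$ with $K'$ finite and $\|K''\|\le1/(4C)$. Fix $\eta$ so that $[K',X]=0$ for all such $X$. Then $\|[K,X]\|\le\frac12\|Y\|$. By \eqref{narrow}, $[H,X]-Y\in\fD_r$ for all large $r$, independently of $Y$. Lemma~\ref{l:graves}, with $r$ large enough, completes the proof.
\end{proof}

\section{Equivalence to the trigonometric system.}
\begin{theorem}\label{t:comp}
Let $\cL$ be a regular operator satisfying {\rm(R)}, let $\cP^0_\lambda$ be the Riesz projections of $\cL^0$, and let $\varepsilon>0$. There is a universal isomorphism $V$ such that $V^{-1}\cL V=\cL^0+\mathcal N$. The operators $V-I$ and $\mathcal N$ are compact in every $\LL_p$, $1\le p\le\infty$, and $\cP_\lambda^0\mathcal N\cP_\mu^0=0$ for all but finitely many pairs with $|\lambda-\mu|\ge\varepsilon$.
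\end{theorem}
\begin{proof}
Take $J,T,T^0,A,A^0$ from Section~2 and apply Proposition~\ref{p:cuts} to $A^0$. This gives
\begin{equation}\label{W0}
W_0^{-1}\cL^0W_0=H,\qquad W_0=JT^0\mathcal G.
\end{equation}
The operator $JT\mathcal G$ transforms $\cL$ into $H+K$, where $K=\mathcal G^{-1}(A-A^0)\mathcal G\in\fM_\ac$. Take $X$ and $N$ from Proposition~\ref{p:ac}, and put $V=JT\mathcal G(I+X)W_0^{-1}$ and $\mathcal N=W_0NW_0^{-1}$. The compactness assertions follow from the compactness of $T-T^0$, $X$ and $N$.
\end{proof}

\begin{lemma}\label{l:merge}
Let $W_0:L_2(\T)\to\LL_2$ be an isomorphism with $\cL^0W_0e_k=W_0He_k$ for all $k$, where $H$ is $\gamma$-separated with blocks $H_n$ on intervals $\cI_n$. Take $V$ from Theorem~\ref{t:comp} with $\varepsilon=\gamma$. After finitely many intervals are united into one, each space $VW_0\Span\{e_k:k\in\cI_n\}$ is a sum of root subspaces of $\cL$, and every root subspace occurs. The corresponding eigenvalues differ from those of $H_n$ by $o(1)$ as $|n|\to\infty$.
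\end{lemma}
\begin{proof}
The spectra of the blocks are disjoint. So $W_0$ transforms the coordinate projection for $\cI_n$ into the sum of $\cP_\lambda^0$ over the spectrum of $H_n$. Hence $N=W_0^{-1}\mathcal NW_0$ has only finitely many nonzero entries outside the blocks. As $N$ is compact, its diagonal blocks $N_n$ tend to zero. Up to scalar shifts, the $H_n$ are bounded matrices of bounded size. Therefore the eigenvalues of $H_n+N_n$ differ from those of $H_n$ by $o(1)$.

Choose $n_0$ so that this difference is less than $\gamma/3$ for $|n|>n_0$ and the exceptional entries involve only blocks with $|n|\le n_0$. The part of $H+N$ on these blocks has finite spectrum. Choose $n_1\ge n_0$ so that no block with $|n|>n_1$ has an eigenvalue in that spectrum. After the intervals with $|n|\le n_1$ are united, the blocks of $H+N$ have pairwise disjoint spectra. The projections onto the blocks, transferred by $VW_0$, commute with the resolvent of $\cL$, since they do so on a dense set. So every root subspace of $\cL$ lies in the image of exactly one block.
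\end{proof}

\begin{theorem}\label{t:main}
Let $\cL$ be a regular $d\times d$ operator satisfying {\rm(R)}.

{\rm(a)} Its root subspaces can be grouped into a system $\{\cH_n\}$ equivalent to the trigonometric system in every $L_p$, $1\le p\le\infty$, by a single universal isomorphism.

{\rm(b)} For every $\varepsilon>0$ there is a grouping, with $\operatorname{diam}\Sigma_n<\varepsilon$ for all but finitely many $n$, which is equivalent to the trigonometric system in every $L_p$, $1<p<\infty$, by a single operator $W$. If all but finitely many eigenvalues of $\cL$ are algebraically simple and uniformly separated, then all $We_k$ can be taken to be root functions.
\end{theorem}
\begin{proof}
Part (a) follows from Lemma~\ref{l:merge} applied to \eqref{W0}.

For (b), let $\mathcal B$ be the Boolean algebra generated by the sets $\{n\in\Z:e^{ina}\in\Gamma\}$. Here $a\in\mathbb R$, and $\Gamma$ is an arc whose endpoints are not powers of $e^{ia}$. This algebra is translation invariant and contains the traces on $\Z$ of a base of open sets of $b\Z$. By M.~Riesz's theorem, the indicator of an arc is a Fourier multiplier of $\ell_p(\Z)$, $1<p<\infty$. Its periodic extension is then a multiplier of $L_p(\mathbb R)$. By de Leeuw's theorem \cite{dL}, a multiplier of $L_p(\mathbb R)$ continuous at the integers restricts to a multiplier of $L_p(\T)$. Thus the indicators of all sets in $\mathcal B$ are multipliers of $L_p(\T)$, $1<p<\infty$.

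Shrink $\Omega$ so that $\Omega\cap\Z\in\mathcal B$. With the resulting larger blocks, $H$ is still $\gamma$-separated. For each of the finitely many block lengths $l$, the left endpoints of the blocks of that length form a set in $\mathcal B$. Let $H^l(\omega)$ be the submatrix of $H(\omega)$ with indices $0,\dots,l-1$. Given $\omega_0$, let $F_0$ reduce $H^l(\omega_0)$ to Jordan form with equal eigenvalues adjacent. Surround its distinct eigenvalues by disjoint closed discs of diameter less than $\varepsilon/2$, and let $P_i(\omega)$ be the corresponding Riesz projections of $H^l(\omega)$. Near $\omega_0$ the matrix
$$
F(\omega)=\sum_iP_i(\omega)P_i(\omega_0)F_0
$$
is invertible and splits $H^l(\omega)$ into blocks with spectra in these discs. The entries of $F^{\pm1}$ belong locally to $\cA_\pp$.

By compactness, $\Z$ splits into finitely many sets from $\mathcal B$, on each of which one such $F$ can be used. Let $\mathcal F$ be the block diagonal matrix equal to $F(m)$ on each block $[m,m+l)$ of $H$. The matrices $\mathcal F^{\pm1}$ have finitely many diagonals. Each diagonal is a finite sum of elements of $\cA_\pp$ multiplied by indicators of sets in $\mathcal B$. So $\mathcal F$ is an isomorphism of $L_p(\T)$ for $1<p<\infty$. The matrix $\mathcal F^{-1}H\mathcal F$ is $\gamma'$-separated for some $\gamma'>0$, with blocks whose spectra have diameter less than $\varepsilon/2$. Now apply Lemma~\ref{l:merge} to $W_0\mathcal F$.

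For the last assertion, take $\varepsilon$ less than the separation constant and choose Jordan bases in the finitely many exceptional blocks.
\end{proof}

For the Dirac operator the short parentheses work at $p=1$ and $p=\infty$ as well. Multiplication by an absolutely continuous diagonal matrix removes the diagonal of $P$, at the cost of a shift of the spectrum and a change to other regular conditions \cite[\S1]{SS}. This is a universal isomorphism. So, as in \cite{SS}, we lose nothing by taking $P$ off-diagonal, and then $\cL^0=\cL_{0,U}$. Write $\mathcal S^{-1}=Fe^{i\pi\Lambda}F^{-1}$, where $\Lambda$ is a Jordan matrix whose eigenvalues $\lambda_0^0,\lambda_1^0$ have real parts in $(-1,1]$. The conditions are \emph{strongly regular} exactly when $\lambda_0^0\ne\lambda_1^0$. The eigenvalues of $\cL_{P,U}$ are numbered so that $\lambda_{2n+j}=2n+\lambda_j^0+o(1)$, $j=0,1$ (see \cite[\S2]{SS}).

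\begin{theorem}\label{t:dirac}
Let $P\in L_1$ and let $U$ be regular. There are a number $N_0$ and functions $\mathbf y_k$, $k\in\Z$, with the following properties.

{\rm(a)} The map $e_k\mapsto\mathbf y_k$ extends to an operator which is an isomorphism of $L_p(\T)$ onto $(L_p[0,\pi])^2$ for every $1\le p\le\infty$, of $C(\T)$ onto $C_U$, and of $AC(\T)$ onto $AC_U$.

{\rm(b)} For $|n|\ge N_0$ the functions $\mathbf y_{2n},\mathbf y_{2n+1}$ span the root subspace $\cH_n$ of $\cL_{P,U}$ corresponding to $\lambda_{2n},\lambda_{2n+1}$. The other $\mathbf y_k$ span the sum $\cH_0$ of the remaining root subspaces.

{\rm(c)} If $U$ is strongly regular, then every $\mathbf y_k$ is a root function.
\end{theorem}
\begin{proof}
Each $f$ on $\T$ has a unique representation $f=w_1+e^{i\theta}w_2$ with $\pi$-periodic $w_1,w_2$. Define $\mathbf y=W_0f$ by
$$
\begin{pmatrix}y_1(t)\\y_2(\pi-t)\end{pmatrix}=Fe^{it\Lambda}\begin{pmatrix}w_1(t)\\w_2(t)\end{pmatrix},\qquad0\le t\le\pi.
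$$
Condition \eqref{bc} becomes $w(0)=w(\pi)$, so $W_0$ is a universal isomorphism. The operator $W_0^{-1}\cL_{0,U}W_0$ acts on the span of $e_{2n},e_{2n+1}$ as $2n+\Lambda$. If $\lambda_0^0=\lambda_1^0$, this matrix is $2$-separated with blocks of size two. Otherwise $\Lambda$ is diagonal, and the matrix is $\gamma$-separated for some $\gamma>0$ with blocks of size one. Apply Lemma~\ref{l:merge} and put $\mathbf y_k=VW_0e_k$. In the single exceptional block pass to a Jordan basis. This changes the isomorphism by an invertible factor of the form $I$ plus a finite matrix, so it remains universal.
\end{proof}

\begin{remark}
Theorem~\ref{t:dirac} transfers every isomorphic property of Fourier series to the expansion $\sum\cP_n\mathbf f$, where $\cP_n$ is the Riesz projection onto $\cH_n$. For example, $\sum_{|n|\ge N_0}c_n\cP_n$ is bounded in $L_p$, $1\le p<\infty$, if and only if $(c_n)$ is a Fourier multiplier of $L_p(\T)$. For $p=1$ this means that $(c_n)$ is a Fourier--Stieltjes sequence. The dyadic blocks of the expansion converge unconditionally for $1<p<\infty$. In $L_1$ and $C_U$ the Fej\'er means converge, and the norm of the $n$th partial sum operator has exact order $\log n$.
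\end{remark}

\section{Sharpness of the results.}
We first show that Theorem~\ref{t:main}(b) does not extend to $p=1$.

\begin{proposition}
There is a regular system with constant weights, zero potential and simple, uniformly separated eigenvalues whose one-dimensional root subspaces are not equivalent to the trigonometric system in $L_1$.
\end{proposition}
\begin{proof}
Take $\beta_1=\alpha$ and $\beta_2=2-\alpha$ with irrational $\alpha\in(0,2)$. Impose the conditions $y_1(0)=y_1(\pi)$ and $y_2(0)=2y_2(\pi)$. The eigenvalues are $2n/\alpha$ and $(2n+i\pi^{-1}\ln2)/(2-\alpha)$. An equivalence would turn the projection onto the first component into an idempotent multiplier of $L_1(\T)$. By Definition~\ref{d:eq}, its support would have density $\alpha/2$. By Helson's theorem \cite[Ch.~3]{Ru}, the support of such a multiplier differs from a periodic set by a finite set. Its density is therefore rational, a contradiction.
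\end{proof}

The second example rests on the analytic structure in the spectrum of the measure algebra, which is related to the Wiener--Pitt phenomenon. We use the following description; see \cite[Ch.~5]{GM}.

\begin{THEOREM}[Yu.~A.~\v Sre\u\i der]\label{B}
The nonzero multiplicative functionals on $\cA$ correspond to the nonzero families $\chi=(\chi_\mu)$, indexed by positive measures, with the following properties: $\chi_\mu\in L_\infty(\mu)$ and $|\chi_\mu|\le1$; $\chi_\mu=\chi_\nu$ $\mu$-a.e.\ if $\mu\ll\nu$; and $\chi_{\mu*\nu}(x+y)=\chi_\mu(x)\chi_\nu(y)$ a.e. The value of the functional at a measure $\mu$ is $\int\chi_{|\mu|}d\mu$.
\end{THEOREM}

These functionals form a compact space. On it, conjugation is continuous and pointwise multiplication is separately continuous. We identify $n\in\Z$ with the family $e^{inx}$. The closure $\overline\Z$ is then stable under both operations. We also recall that every arc contains a Kronecker Cantor set. This is a perfect null set on which every continuous unimodular function is a uniform limit of functions $e^{inx}$ \cite[Ch.~5]{Ru}.

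\begin{theorem}\label{t:sharp}
There is a regular $2\times2$ system with $\frac12\le\beta_j\le\frac32$ and bounded potential for which no grouping of the root subspaces is equivalent to the trigonometric system in $L_1$. Thus condition {\rm(R)} cannot be omitted from Theorem~\ref{t:main}{\rm(a)}.
\end{theorem}
\begin{proof}
\emph{The system.} Let $\cE\subset[\pi-\frac12,\pi+\frac12]$ be a Kronecker Cantor set. Let $\mu\ge0$ be a nonatomic measure on $\cE$ of mass $2(\pi-1)>4$. The function $x(a)=a-\pi+\frac12+\frac12\mu([0,a])$ maps that interval homeomorphically onto $[0,\pi]$. On $x(\cE)$ put $\beta_1=\beta_2=1$ and $q_{12}=2i$. Elsewhere put $\beta_1=\frac12$, $\beta_2=\frac32$ and $q_{12}=0$. Let the other $q_{jk}$ vanish, and impose $y_1(0)=y_2(\pi)$, $y_2(0)=y_1(\pi)$.

The function $l_1+t_2-t_1$ is the inverse of $x(a)$, and it carries $-iq_{12}\,dx$ to $\mu$. Solving the triangular system, we find that the eigenvalues are the zeros of
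$$
\Delta(z)=e^{2\pi iz}-1+\int e^{iza}d\mu(a).
$$
Define $\Delta_\chi$ by replacing $\mu$ with $\chi_\mu\mu$. This function is jointly continuous in $\chi$ and $z$, and $\Delta_n(z)=\Delta(n+z)$ for $n\in\Z$.

\emph{A consequence of equivalence.} The first assertions of Lemma~\ref{l:circle} and Proposition~\ref{p:band} do not use (R). So we may replace $\cL$ by $L=D+A$ with $A\in\fM$. Suppose that $W$ is an automorphism of $L_1(\T)$ as in Definition~\ref{d:eq}, with intervals of length at most $m$. Averaging over translations shows that the diagonals of any bounded operator in $L_1(\T)$ are multipliers of $L_1(\T)$. Hence the diagonals of $W$ and $AW$ belong to $\cA$.

Let $n\in\cI_\nu$. The operator $(L-n-i(\|A\|+1))^{-1}$ has norm at most $1$ in $L_1$. Its eigenvalues on $\cH_\nu$ are uniformly bounded away from zero, and $\dim\cH_\nu\le m$. By the Cayley--Hamilton theorem, its inverse on $\cH_\nu$ is uniformly bounded. Thus $\|(D-n)f\|_1\le C\|f\|_1$ for $f\in\cH_\nu$, and so $|k\widehat f(n+k)|\le C\|f\|_1$. Consequently there are $r$ and $c_0>0$, independent of $n$, such that
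\begin{equation}\label{window}
\sum_{|k|\le r}|\widehat f(n+k)|^2\ge c_0\|f\|_1^2,\qquad f\in\cH_\nu.
\end{equation}

For an interval $\cI\ni0$ of length at most $m$, let $S_\cI$ be the set of $n$ for which $n+\cI$ is one of the $\cI_\nu$. These finitely many sets cover $\Z$. Form the matrices
$$
W_\cI(n)=(W_{n+k,n+l}),\qquad V_\cI(n)=\big(kW_{n+k,n+l}+(AW)_{n+k,n+l}\big),
$$
where $|k|\le r$ and $l\in\cI$. The polynomial
$$
p_\cI(n,z)=\det\big(W_\cI(n)^*(zW_\cI(n)-V_\cI(n))\big)
$$
has coefficients in $\cA$. So $p_\cI(\chi,z)$ is defined for every $\chi$, and its coefficients are bounded uniformly in $\chi$. For $n\in S_\cI$ we have $V_\cI(n)=W_\cI(n)B$, where $B$ is the matrix of $L-n$ on $\cH_\nu$. By \eqref{window}, the leading coefficient is then at least some fixed $c>0$, and all roots are zeros of $\Delta_n$. By continuity, both statements hold for $\chi\in\overline{S_\cI}$. Fix an integer $M$ such that, for all $\cI$ and $\chi$, the roots of $p_\cI(\chi,\cdot)$ lie in $|z|\le M$ whenever the leading coefficient has modulus at least $c/2$.

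\emph{An analytic family of functionals.} Split $\cE$, up to a $\mu$-null set, into pieces $\cE_1,\dots,\cE_\varkappa$ of positive measure. Take their diameters so small that $\phi_k(z)=\int_{\cE_k}e^{iza}d\mu$ satisfies $|\phi_k|\ge\frac34\mu(\cE_k)$ on $[-M-2,M+2]$. Since $\cE$ is a Kronecker set and $\mu$ is nonatomic, the functions $e^{ina}$ are weak$^*$ dense in the unit ball of $L_\infty(\mu)$. So every element of this ball is $\chi_\mu$ for some $\chi\in\overline\Z$. Passing to $\chi\overline\chi$, we find nonnegative $\chi_k\in\overline\Z$ such that $(\chi_k)_\mu$ equals $e^{-1}$ on $\cE_k$ and $1$ elsewhere.

For $w\in\mathbb C^\varkappa$ with all $\Re w_k>0$, put $\chi^w=\prod_k\chi_k^{w_k}$, with the convention $0^{w_k}=0$. By Theorem~\ref{B} this is a multiplicative functional. Its values are holomorphic in $w$, it belongs to $\overline\Z$ for integer $w$, and
$$
\Delta_{\chi^w}(z)=e^{2\pi iz}-1+\sum_ke^{-w_k}\phi_k(z).
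$$
As $\min\Re w_k\to\infty$, the functionals $\chi^w$ converge, uniformly in $\Im w$, to the indicator $\chi^\infty$ of $\{\chi_1=\dots=\chi_\varkappa=1\}$. Call $\cI$ \emph{marked} if $\chi^\infty\in\overline{S_\cI}$. For large $C$, the following hold in the domain $\mathcal O=\{w:\min\Re w_k>C\}$.
\begin{itemize}
\item[(i)] For marked $\cI$, all roots of $p_\cI(\chi^w,\cdot)$ lie in $|z|\le M$.
\item[(ii)] For integer $w$, we have $\chi^w\in\overline{S_\cI}$ for some marked $\cI$.
\item[(iii)] By Rouch\'e's theorem, the zeros of $\Delta_{\chi^w}$ in $|z|<M+\frac12$ are holomorphic functions $z_n(w)$, $|n|\le M$, with $|z_n(w)-n|<\frac14$.
\end{itemize}
The product of $p_\cI(\chi^w,z_n(w))$ over marked $\cI$ and $|n|\le M$ is bounded and holomorphic in $\mathcal O$. By (i)--(iii) it vanishes at all integer points. The Blaschke condition, applied to one variable at a time, shows that it vanishes identically. Hence
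\begin{equation}\label{ident}
p_\cI(\chi^w,z_n(w))\equiv0\quad\text{in }\mathcal O
\end{equation}
for some marked $\cI$ and some $n$.

\emph{Continuation of a zero.} Put
$$
\psi_k(\zeta)=\frac{(1-e^{2\pi i\zeta})\,\mu(\cE_k)}{\|\mu\|\,\phi_k(\zeta)}.
$$
On $[-M-2,M+2]$ we have $|\psi_k|\le2/3$. So $0<|\psi_k|<1$ in a thin rectangle $|\Re\zeta|<M+2$, $0<\Im\zeta<\delta$. There $w_k(\zeta)=-\log\psi_k(\zeta)$ has a holomorphic branch with positive real part, and $\Delta_{\chi^{w(\zeta)}}(\zeta)=0$. When $\zeta$ is close to an integer, $w(\zeta)\in\mathcal O$. For $\zeta$ close to $n$, (iii) gives $z_n(w(\zeta))=\zeta$. By \eqref{ident} and analytic continuation, $p_\cI(\chi^{w(\zeta)},\zeta)=0$ throughout the rectangle. For $\zeta$ close to $M+1$ this contradicts (i).
\end{proof}

\end{document}
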